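\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\F{\mathbb{F}}
\newcommand\X{\mathcal{X}}
\newcommand\B{\mathcal{B}}
\newcommand\x{\mathbf{x}}
\newcommand\eps{\varepsilon}
\newcommand\Poly{\operatorname{Poly}}

\begin{document}

\title[Characteristic factors for $\F_p^\omega$-actions]{A short proof of the characteristic factor theorem for $\F_p^\omega$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

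\begin{abstract}
We give a short, self-contained proof of the theorem of Bergelson, Tao and Ziegler that continuous Weyl systems are characteristic for multiple ergodic averages of $\F_p^\omega$-actions. This includes a new proof of the ergodic inverse theorem on which their result rests, using neither isometric extensions nor nilspaces.
\end{abstract}

\maketitle

\section{Introduction}

Furstenberg's proof \cite{furstenberg} of Szemer\'edi's theorem turned the counting of arithmetic progressions into the study of multiple ergodic averages. Such an average is usually understood by finding a factor of algebraic origin that determines its limit. For $\Z$-actions, Host and Kra \cite{hk} and Ziegler \cite{ziegler} showed that inverse limits of nilsystems serve this purpose. For actions of $\F_p^\omega=\bigoplus_{i=1}^\infty\F_p$, Bergelson, Tao and Ziegler \cite{btz2} showed that one can use towers of polynomial skew products, and deduced limit formulae and recurrence theorems of Khintchine type.

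The purpose of this paper is to prove their theorem (Theorem \ref{main} below) from first principles. We state it first, and then describe the earlier proofs and the new one.

\subsection{Multiple ergodic averages and Weyl systems}

Throughout, $p$ is a prime and $G:=\F_p^\omega$. A \emph{system} $\mathrm X=(X,\X,\mu,(T_g)_{g\in G})$ is a probability space, countably generated modulo null sets, with a measure-preserving action of $G$. Functions that agree almost everywhere are identified. We write $T_gf:=f\circ T_g$ and $\Delta_gf:=T_gf-f$. For a factor map $\pi$, we write $\pi_*f$ for the conditional expectation of $f$, regarded as a function on the factor. The symbol $\E_{g\in\Phi}$ denotes the average over a finite set $\Phi$. A bounded sequence $I(g)$ \emph{tends to zero in uniform density} if $\sup_{h\in G}\E_{g\in h+\Phi_n}|I(g)|\to0$ for every F{\o}lner sequence $(\Phi_n)$.

\begin{definition}[Polynomials and Weyl systems]
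A measurable map $\phi$ from $X$ to a compact metrizable abelian group $U$ is a \emph{polynomial of degree $\leq d$} if $\Delta_{g_0}\cdots\Delta_{g_d}\phi=0$ for all $g_0,\dots,g_d\in G$. Degree $\leq-1$ means $\phi=0$. A \emph{cocycle} is a family of measurable maps $\rho(g,\cdot):X\to U$ with $\rho(g+h,x)=\rho(g,T_hx)+\rho(h,x)$. It defines a system $\mathrm X\times_\rho U$, with Haar measure on $U$ and action $(x,u)\mapsto(T_gx,u+\rho(g,x))$.

A \emph{continuous $k$-step Weyl system} is the top of a tower $\mathrm Z_j=\mathrm Z_{j-1}\times_{\rho_j}U_j$, $1\leq j\leq k$, in which $\mathrm Z_0$ is a point and every $\rho_j(g,\cdot)$ is a continuous polynomial of degree $\leq j-1$.
\end{definition}

\begin{theorem}[Characteristic factor {\cite[Theorem 1.6]{btz2}}]\label{main}
An ergodic system $\mathrm X$ has factors $(\mathrm Z_k,\pi_k)$, $0\leq k<p$, where $\mathrm Z_k$ is an ergodic continuous $k$-step Weyl system, such that the following hold for all $1\leq k<p$, all distinct $c_0,\dots,c_k\in\F_p$, all $f_0,\dots,f_k\in L^\infty(\mathrm X)$ and all F{\o}lner sequences $(\Phi_n)$.
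\begin{itemize}
\item[(i)] $\mathrm Z_k=\mathrm Z_{k-1}\times_{\rho_k}U_k$, where $U_k$ is a compact abelian $p$-torsion group and the $\rho_k(g,\cdot)$ are polynomials of degree $\leq k-1$.
\item[(ii)] The map $\pi_k$ generates the same $\sigma$-algebra as the polynomials $X\to\R/\Z$ of degree $\leq k$.
\item[(iii)] If $c_1,\dots,c_k\neq0$ and $(\pi_{k-1})_*f_i=0$ for some $i\geq1$, then $\E_{g\in\Phi_n}\prod_{j=1}^kT_{c_jg}f_j\to0$ in $L^2(\mathrm X)$.
\item[(iv)] Let $I(g):=\int_X\prod_{j=0}^kT_{c_jg}f_j\,d\mu$. If $(\pi_{k-1})_*f_i=0$ for some $i$, then $\E_{g\in\Phi_n}I(g)\to0$.
\item[(v)] If $(\pi_k)_*f_i=0$ for some $i$, then $I(g)$ tends to zero in uniform density.
\end{itemize}
\end{theorem}

From now on, polynomials take values in $\F_p$ unless we say otherwise, and $e(a):=e^{2\pi ia/p}$. Let $\B_k$ be the $\sigma$-algebra generated by the polynomials $Q$ of degree $\leq k$. The functions $e(Q)$ form a group, so they span a dense subspace of $L^2(\B_k)$. Nearly all of the difficulty of Theorem \ref{main} lies in the following statement about the Gowers--Host--Kra seminorms, which are defined in Section \ref{norm-sec}.

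\begin{theorem}[Inverse theorem \cite{btz1}]\label{inverse}
Let $0\leq k<p$, let $\mathrm X$ be ergodic, and let $f\in L^\infty(\mathrm X)$. If $\E(f|\B_k)=0$, then $\|f\|_{U^{k+1}}=0$.
\end{theorem}

In \cite{btz2}, this theorem and the Weyl structure are imported from \cite{btz1}. The proof there follows \cite{hk} in using the Furstenberg--Zimmer and Mackey theories to obtain a tower of abelian extensions. It then makes the cocycles polynomial by a further induction, involving equations of Conze--Lesigne type and a reduction to finite structure groups. A second proof, due to Candela, Gonz\'alez-S\'anchez and Szegedy \cite{cgs}, combines the structure theorem for cubic couplings \cite{cs} with the theory of compact nilspaces and a classification of $p$-homogeneous nilspaces. These methods also give results in low characteristic, as does the recent work \cite{jst} on groups of bounded exponent; we do not consider that case. The analogous inverse theorem on $\F_p^n$ has quantitative proofs \cite{gm,milicevic}, which rest on the structure theory of Freiman multihomomorphisms.

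\subsection{The new proof}

We prove Theorem \ref{inverse} by a single induction on $k$. The inductive step has two parts.

First, we apply the inductive hypothesis to $f\otimes\overline f$ on $\mathrm X\times\mathrm X$, and separate the variables in the resulting polynomial (Section \ref{sep-sec}). This gives a function $F:X\to\F_p$, correlated with $f$ over $\B_{k-1}$, whose alternating sum over a $(k+1)$-dimensional cube is determined by the image of the cube in $\mathrm Z_{k-1}$. This step replaces the theory of isometric and abelian extensions.

Second, we show that this function of cubes in $\mathrm Z_{k-1}$ is close to a sum of functions of the individual vertices (Section \ref{inv-sec}). Continuity of translation reduces this to a computation with one explicit polynomial, a sum of monomials in disjoint variables (Section \ref{split-sec}). This step replaces the classification of cocycles or of nilspaces. It follows that $F$ is a polynomial plus a $\B_{k-1}$-measurable function.

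Theorem \ref{main} is deduced in Section \ref{main-sec}. In Section \ref{khin-sec} we recall how it yields the limit formula and the Khintchine theorems of \cite{btz2}. The only results used without proof are textbook ones: the mean ergodic theorem, the spectral theorem for compact operators, Fourier analysis on compact abelian groups, disintegration, ergodic decomposition and measurable selection.

Several ingredients come from earlier work. Sums of disjoint monomials, and their diagonal symmetries, were used by Kazhdan and Ziegler \cite{kz} to extend weakly polynomial functions. Splitting a cocycle defined on cubes is the point of view of nilspace theory \cite{acs}, and the closest relative of our Lemma \ref{split} is \cite[Theorem 1.8]{cgs}. For $k=2$, Section \ref{sep-sec} is in the spirit of Rudolph's study \cite{rudolph} of eigenfunctions of product systems. The lemmas of Sections \ref{norm-sec} and \ref{poly-sec} are versions of known facts, which we prove for completeness.

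\section{Gowers--Host--Kra seminorms and sampling}\label{norm-sec}

If $E_1,E_2,\dots$ generate $\X$, then $x\mapsto(1_{E_j}(T_gx))_{j,g}$ induces an isomorphism of measure algebras with a shift on $\{0,1\}^{\N\times G}$. We may therefore assume that $X$ is a Cantor space on which $G$ acts continuously. Powers $\mathrm X^r$ carry the product measure and the diagonal action. Let $H_N$ be the span of the first $N$ basis vectors of $G$.

The first lemma is the analogue of the convergence of cubic averages in \cite{hk}. It allows us to interchange limits.

\begin{lemma}[Cubic averages]\label{cube}
For any system and any tuple $f=(f_\omega)_{\omega\in\{0,1\}^d}$ of bounded functions, the averages
$$\Lambda_{\mathbf N}(f):=\E_{h_1\in H_{N_1}}\cdots\E_{h_d\in H_{N_d}}\int_X\prod_\omega T_{\omega\cdot h}f_\omega\,d\mu$$
converge as $\min_iN_i\to\infty$.
\end{lemma}

\begin{proof}
We may take the $f_\omega$ real. We induct on the number of coordinates of $\omega$ on which $f_\omega$ depends. Let $\mathbf N'$ be obtained from $\mathbf N$ by increasing $N_i$, and put $D:=\Lambda_{\mathbf N}-\Lambda_{\mathbf N'}$. The operator $\Pi:=\E_{h\in H_{N_i}}T_h-\E_{h\in H_{N_i'}}T_h$ is an orthogonal projection. Moreover $D(f)$ is an average of terms $\langle\Pi v_0,\Pi v_1\rangle$, where $v_a$ is the product over the face $\omega_i=a$, taken with $h_i=0$. Hence, if $f^a$ denotes the tuple obtained by freezing $\omega_i$ at $a$, then
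$$D(f^a)\geq0,\qquad 2|D(f)|\leq D(f^0)+D(f^1).$$
If $f$ does not depend on $\omega_i$ this gives $D(f)\geq0$, and otherwise it gives $D(f)=o(1)$ by induction. Increasing the coordinates one at a time, we get $\Lambda_{\mathbf N'}(f)\leq\Lambda_{\mathbf N}(f)+o(1)$ uniformly in $\mathbf N'\geq\mathbf N$. So the upper and lower limits agree.
\end{proof}

For $h\in G^d$ put $D_hf:=\prod_{\omega\in\{0,1\}^d}\mathcal C^{|\omega|}T_{\omega\cdot h}f$, where $\mathcal C$ is complex conjugation and $|\omega|:=\sum_i\omega_i$. Define
$$\|f\|_{U^d,N}^{2^d}:=\E_{h\in H_N^d}\int_XD_hf\,d\mu,\qquad\|f\|_{U^d}:=\lim_{N\to\infty}\|f\|_{U^d,N}.$$
By Lemma \ref{cube} this agrees with the usual definition by iterated limits. If $\mathrm X$ is ergodic, then sending $N_{d+1}\to\infty$ first gives
\begin{equation}\label{tensor}
\|f\|_{U^{d+1}}^{2^{d+1}}=\lim_{N\to\infty}\E_{h\in H_N^d}\Big|\int_XD_hf\,d\mu\Big|^2=\|f\otimes\overline f\|_{U^d(\mathrm X^2)}^{2^d}.
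\end{equation}

Next is the Cauchy--Schwarz complexity estimate of Green and Tao \cite{gt}.

\begin{lemma}[Generalized von Neumann inequality]\label{gvn}
Let $t\in S\subset\F_p^n$, and suppose that $S\setminus\{t\}$ is covered by $d\geq1$ affine hyperplanes that avoid $t$. Let $A:\F_p^n\to H_N$ be a uniformly random affine map. Then in any system, for any functions with $|f_s|\leq1$,
$$\Big|\E_A\int_X\prod_{s\in S}T_{A(s)}f_s\,d\mu\Big|\leq\|f_t\|_{U^d,N}.$$
\end{lemma}

\begin{proof}
Write the hyperplanes as $\{\ell_i=0\}$ with $\ell_i(t)=1$. Replace $A$ by $A+\sum_i\ell_ih_i$ with $h\in H_N^d$ uniform, which does not change its law. For fixed $A$ and $x$, the factor indexed by $t$ is $f_t(T_{A(t)+h_1+\dots+h_d}x)$, and each other factor is independent of some $h_i$. The Cauchy--Schwarz inequality, applied once for each $i$, removes these other factors and duplicates the $h_i$. So the $2^d$-th power of the left-hand side is at most
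$$\E_A\E_{h^0,h^1\in H_N^d}\int_X\prod_{\omega}\mathcal C^{|\omega|}T_{A(t)+h_1^{\omega_1}+\dots+h_d^{\omega_d}}f_t\,d\mu=\|f_t\|_{U^d,N}^{2^d},$$
as required.
\end{proof}

For $x$ with law $\mu$ and $A$ as above, consider the random map $\x:\F_p^n\to X$ given by $\x(t):=T_{A(t)}x$. Pass to a subsequence of $N$ along which its law converges weakly for every $n$, and call the limit $\mu_n$. The following property holds for each $N$, hence in the limit:
\begin{equation}\label{affine}
\text{if $\x$ has law $\mu_n$ and $B:\F_p^d\to\F_p^n$ is affine and injective, then $\x\circ B$ has law $\mu_d$.}
\end{equation}
We will use the following remark freely. If measures on a finite product converge weakly and have fixed marginals, then the integral of a tensor product of bounded \emph{measurable} functions also converges. Indeed, each factor can be approximated in $L^1$ by continuous functions with the same bound.

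Finally, for $\phi:\F_p^d\to\F_p$ we write $\partial\phi:=\sum_{\omega\in\{0,1\}^d}(-1)^{|\omega|}\phi(\omega)$.

\section{Polynomials and their equidistribution}\label{poly-sec}

\begin{lemma}[Separation]\label{sep}
In an ergodic system, a non-zero polynomial $Q$ of degree $\leq d$ has $\mu(Q\neq0)\geq2^{-d}$.
\end{lemma}

\begin{proof}
Either $Q$ is constant or some $\Delta_gQ$ is non-zero. Since $\mu(\Delta_gQ\neq0)\leq2\mu(Q\neq0)$, the claim follows by induction.
\end{proof}

For measurable $F:X\to\F_p$ put $\delta_0(F):=\mu(F\neq0)$ and
$$\delta_d(F):=\mu_d\big(\partial(F\circ\x)\neq0\big)=\lim_{N\to\infty}\E_{h\in H_N^d}\,\mu(\Delta_{h_1}\cdots\Delta_{h_d}F\neq0).$$
Lemma \ref{cube} applies to this limit because $1_{a=0}=\E_{\lambda\in\F_p}e(\lambda a)$. It shows that $\delta_{d+1}(F)=\lim_N\E_{h\in H_N}\delta_d(\Delta_hF)$. The next lemma is an ergodic form of the Reed--Muller test \cite{akklr}, proved as in \cite{et}.

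\begin{lemma}[Local testability]\label{test}
Let $\mathrm X$ be ergodic. If $\delta_d(F)<4^{-d-1}$, then there is a polynomial $Q$ of degree $\leq d-1$ with $\mu(F\neq Q)\leq2^d\delta_d(F)$.
\end{lemma}

\begin{proof}
This is trivial for $d=0$. Assume it for $d$, and let $\delta:=\delta_{d+1}(F)<4^{-d-2}$. From $\Delta_gF=\Delta_{g+h}F-T_g\Delta_hF$, averaging over $h$, we get $\delta_d(\Delta_gF)\leq2\delta$ for every $g$. Hence $\Delta_gF=Q_g+\beta_g$, where $Q_g$ has degree $\leq d-1$ and $\mu(\beta_g\neq0)\leq\eta:=2^{d+1}\delta<2^{-d-3}$. The polynomial $Q_{g+h}-Q_g-T_gQ_h$ vanishes off a set of measure $3\eta$, so it is zero by Lemma \ref{sep}. Thus $\beta$ is a cocycle, and $V_gv:=e(\beta_g)T_gv$ is a unitary action of $G$.

By the mean ergodic theorem, $\E_{g\in H_N}V_g1$ converges to a $V$-invariant function $v$, and $\|v-1\|_{L^1}\leq2\eta<1$. As $v^p$ is $T$-invariant, $v$ is a non-zero constant times $e(-F_0)$ for some $F_0:X\to\F_p$, and then $\Delta_gF_0=\beta_g$. By ergodicity,
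$$\mu^2\big(F_0(x)\neq F_0(y)\big)=\lim_{N\to\infty}\E_{g\in H_N}\mu(\beta_g\neq0)\leq\eta.$$
After subtracting a constant from $F_0$ we therefore have $\mu(F_0\neq0)\leq\eta$. Take $Q:=F-F_0$, which satisfies $\Delta_gQ=Q_g$.
\end{proof}

\begin{lemma}[Bias implies measurability]\label{bias}
In any system, let $\B$ be an invariant $\sigma$-algebra containing the invariant sets. Let $F:X\to\F_p$ be such that every $\Delta_gF$ is $\B$-measurable. Then the set $\{\E(e(F)|\B)\neq0\}$ is invariant, and on it $F$ agrees with a $\B$-measurable function.
\end{lemma}

\begin{proof}
The function $v:=\E(e(F)|\B)$ obeys $T_gv=e(\Delta_gF)v$. So $ve(-F)$ is invariant, and hence $\B$-measurable.
\end{proof}

We can now construct the factors. Let $\mathrm X$ be ergodic and $j\geq1$. By Lemma \ref{sep} and separability, the polynomials of degree $\leq j$ form a countable vector space. Choose a basis of this space modulo its $\B_{j-1}$-measurable elements. Use the basis elements as the coordinates of a map $u_j:X\to U_j$, where $U_j$ is a finite or countable power of $\F_p$. Set
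$$Z_j:=U_1\times\dots\times U_j,\qquad\pi_j:=(u_1,\dots,u_j),$$
with $Z_0$ a point. Then $\pi_j$ generates $\B_j$. By Lemma \ref{bias} and ergodicity,
\begin{equation}\label{indep}
\E(e(\xi\circ u_j)|\B_{j-1})=0\quad\text{for every non-zero continuous linear }\xi:U_j\to\F_p.
\end{equation}
So $\pi_j$ pushes $\mu$ forward to Haar measure. As $\Delta_gu_j$ has degree $\leq j-1$, it has the form $\rho_j(g,\pi_{j-1}(x))$. This makes $\mathrm Z_j=\mathrm Z_{j-1}\times_{\rho_j}U_j$ a factor of $\mathrm X$.

For a product $Y=Y_1\times\dots\times Y_j$ of powers of $\F_p$, let $\Poly_n(Y)$ be the compact group of maps $P=(P_1,\dots,P_j):\F_p^n\to Y$ in which each $P_i$ is a polynomial of degree $\leq i$. Here we recall that a function on $\F_p^n$ is killed by all $(i+1)$-fold differences exactly when its \emph{reduced} polynomial, the one with all exponents less than $p$, has degree $\leq i$. The next lemma extends the normal form argument of \cite[Section 5]{btz2} from lines to subspaces, using a classical interpolation set \cite{cy}.

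\begin{lemma}[Equidistribution]\label{equi}
Let $j<p$, and suppose that Theorem \ref{inverse} holds for all $k<j$. If $\mathrm X$ is ergodic and $\x$ has law $\mu_n$, then $\pi_j\circ\x$ is Haar distributed in $\Poly_n(Z_j)$.
\end{lemma}

\begin{proof}
For each $N$ the map $t\mapsto\pi_j(T_{A(t)}x)$ lies almost surely in the closed group $\Poly_n(Z_j)$, so the same is true in the limit. For $1\leq d\leq j$, let $S_d\subset\F_p^n$ consist of the vectors of non-negative integers with sum at most $d$. Write $s_0:=d-s_1-\dots-s_n$, and similarly for $t_0$. For $t\in S_d$, the product of $d$ affine functions
$$s\mapsto\prod_{l=0}^n\ \prod_{0\leq b<t_l}(s_l-b)$$
vanishes on $S_d\setminus\{t\}$ but not at $t$. There are $|S_d|$ monomials of degree $\leq d$, so evaluation identifies $\Poly_n(Z_j)$ with $\prod_{i\leq j}U_i^{S_i}$.

A non-trivial character of this group, evaluated at $\pi_j\circ\x$, therefore has the form
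$$\prod_{s\in S_d}f_s(\x(s)),\qquad f_s=e\Big(\sum_{i\leq d}\xi_{i,s}\circ u_i\Big),$$
for some $1\leq d\leq j$, with $\xi_{d,t}\neq0$ for some $t\in S_d$. By \eqref{indep} we have $\E(f_t|\B_{d-1})=0$, so $\|f_t\|_{U^d}=0$. By Lemma \ref{gvn} the character has mean zero.
\end{proof}

\section{A splitting lemma}\label{split-sec}

This section is purely algebraic. Fix $2\leq k<p$ and put $m:=k+1$.

\begin{definition}[Split functions]
Let $\gamma$ be an $\F_p$-valued function on a set of maps $q:\F_p^m\to Y$. We say that $\gamma$ \emph{splits} if there is a function $\psi:Y\times\{0,1\}^m\to\F_p$ such that, for all $q$ in this set,
$$\gamma(q)=\sum_{\omega\in\{0,1\}^m}(-1)^{|\omega|}\psi(q(\omega),\omega).$$
We then say that $\psi$ \emph{represents} $\gamma$.
\end{definition}

A function $\psi(y,s)$ on $\F_p^n\times\{0,1\}^m$ is given by a unique polynomial that is reduced in $y$ and multilinear in $s$. By the degree and the monomials of $\psi$ we mean those of this polynomial.

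\begin{lemma}[Uniqueness]\label{unique}
A function $\psi$ represents zero on the set of affine maps $\F_p^m\to\F_p^n$ if and only if it has degree $\leq k$.
\end{lemma}

\begin{proof}
Write $\psi(y,s)=\sum_{J\subset\{1,\dots,m\}}\psi_J(y)\prod_{i\in J}s_i$. At the affine map $s\mapsto y+s\cdot h$, the represented function equals
$$(-1)^m\sum_J\Big(\prod_{i\notin J}\Delta_{h_i}\Big)\psi_J\Big(y+\sum_{i\in J}h_i\Big).$$
The terms with $\deg\psi_J\leq k-|J|$ vanish, which proves one direction. If some $J$ has $\deg\psi_J>k-|J|$, take a maximal such $J$ and set $h_i=0$ for $i\in J$. Only the term indexed by $J$ survives, and it is not identically zero.
\end{proof}

We now show that splitting can be tested on the affine pullbacks of a single polynomial $P$. The model case is $P=y_1y_1'+\dots+y_ry_r'$. Rescaling the variables will show that a representing function depends only on the products $y_jy_j'$. Setting all the $y_j'$ equal to one another will then show that only the sum of these products matters.

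\begin{lemma}[Splitting lemma]\label{split}
Let $Y=Y_1\times\dots\times Y_{k-1}$ be finite. There exist $n$ and $P\in\Poly_n(Y)$ with the following property: a function $\gamma:\Poly_m(Y)\to\F_p$ splits whenever $A\mapsto\gamma(P\circ A)$ splits on the set of affine maps $A:\F_p^m\to\F_p^n$.
\end{lemma}

\begin{proof}
Choose a basis of each $Y_i$, and let $v_1,\dots,v_r$ list every basis vector $p^m$ times. Put $d_j:=i$ when $v_j\in Y_i$. Take $n:=\sum_jd_j$ variables $y_{j,l}$, $1\leq l\leq d_j$, and set
$$t_j(y):=y_{j,1}\cdots y_{j,d_j},\qquad L(t):=\sum_{j=1}^rt_jv_j,\qquad P(y):=L(t(y)).$$
There are $p^m$ reduced monomials on $\F_p^m$, and a scalar multiple of one of degree $\leq i$ is a product of $i$ affine functions. So every element of $\Poly_m(Y)$ has the form $P\circ A$. It thus suffices to represent $A\mapsto\gamma(P\circ A)$ by a function of $(P(y),s)$.

Let $\psi(y,s)$ represent $A\mapsto\gamma(P\circ A)$. By Lemma \ref{unique} we may assume that all its monomials have degree $>k$. The same lemma shows that, for affine maps $B,B':\F_p^{n'}\to\F_p^n$,
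\begin{equation}\label{natural}
P\circ B=P\circ B'\quad\Longrightarrow\quad\psi(B(z),s)-\psi(B'(z),s)\text{ has degree }\leq k\text{ in }(z,s).
\end{equation}
We apply this twice.

Suppose first that $t(y)=t(y')$, and let $B,B'$ be the diagonal matrices with entries $y$ and $y'$. Then $P\circ B=P\circ B'$. A diagonal substitution multiplies each monomial by a scalar, so the difference in \eqref{natural} has no monomials of degree $\leq k$. It is therefore zero, and taking $z=(1,\dots,1)$ gives $\psi(y,s)=\psi(y',s)$. Hence $\psi(y,s)=\Psi(t(y),s)$ for some function $\Psi$ on $\F_p^r\times\{0,1\}^m$.

Next, let $\iota:Y\to\F_p^r$ be a linear right inverse of $L$ that maps each $Y_i$ into the coordinates with $d_j=i$. Put
$$D(t,s):=\Psi(t,s)-\Psi(\iota Lt,s).$$
For $a\in\F_p^r$ and $w\in\F_p^k$, let $B(a,w)\in\F_p^n$ have $j$-th block $(a_j,w_1,\dots,w_{d_j-1})$, and let $B'(a,w):=B(\iota La,w)$. Since $\iota L$ only mixes coordinates with equal $d_j$, we have $t\circ B'=\iota L\circ t\circ B$, and so $P\circ B'=P\circ B$. By \eqref{natural}, the function $D(t(B(a,w)),s)$ has degree $\leq k$.

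This substitution sends a monomial $t^\alpha s^\beta$ of $D$ to
$$a^\alpha s^\beta\prod_lw_l^{\sum_{j:d_j>l}\alpha_j}.$$
Distinct monomials remain distinct after the exponents of the $w_l$ are reduced, so there is no cancellation. Thus every monomial of $D$ has $\sum_j\alpha_j\leq k$. Since $k<p$, the exponents of the $w_l$ need no reduction after all, and we conclude that
$$\sum_jd_j\alpha_j+\sum_i\beta_i\leq k.$$
This says that $D(t(y),s)$ has degree $\leq k$ in $(y,s)$. By Lemma \ref{unique} we may subtract it from $\psi$, which leaves $\Psi(\iota P(y),s)$.
\end{proof}

\section{Separation of variables}\label{sep-sec}

In this section $2\leq k<p$, $m=k+1$, and $\mathrm X$ is ergodic. We assume Theorem \ref{inverse} for all smaller values of $k$ and all ergodic systems. We abbreviate $\B_{k-1}$, $Z_{k-1}$, $\pi_{k-1}$ to $\B$, $Z$, $\pi$.

\begin{lemma}[Polynomials on powers]\label{power}
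For $1\leq j\leq k-1$, every polynomial of degree $\leq j-1$ on $\mathrm X^r$ is $\B_j^{\otimes r}$-measurable. Every invariant subset of $\mathrm X^r$ is determined, modulo null sets, by the differences $\pi_1(x_i)-\pi_1(x_1)$.
\end{lemma}

\begin{proof}
Let $Q$ be such a polynomial, and let $v=f_1\otimes\dots\otimes f_r$, where all $|f_l|\leq1$ and $\E(f_i|\B_j)=0$ for some $i$. By Lemma \ref{gvn}, the Cauchy--Schwarz inequality and \eqref{tensor},
$$\Big|\int ve(-Q)\,d\mu^r\Big|^{2^j}\leq\|ve(-Q)\|_{U^j}^{2^j}=\|v\|_{U^j}^{2^j}=\lim_{N\to\infty}\E_{h\in H_N^j}\prod_{l=1}^r\int D_hf_l\,d\mu\leq\|f_i\|_{U^{j+1}}^{2^j}=0.$$
Such $v$ span a dense subspace of the orthogonal complement of $L^2(\B_j^{\otimes r})$, which gives the first claim. With $j=1$, it shows that an invariant set is pulled back from a subset of $U_1^r$ that is invariant under diagonal translation by $\rho_1(G)$. This subgroup is dense in $U_1$ by ergodicity, and the second claim follows.
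\end{proof}

\begin{proposition}[Separation of variables]\label{separate}
If $\|f\|_{U^{k+1}}>0$, then there is a measurable $F:X\to\F_p$ such that
\begin{itemize}
\item[(a)] $\E(fe(-F)|\B)$ is not identically zero;
\item[(b)] every $\Delta_gF$ is $\B$-measurable;
\item[(c)] for some Borel $\kappa:\Poly_m(Z)\to\F_p$, one has $\partial(F\circ\x)=\kappa(\pi\circ\x)$ for $\mu_m$-almost every $\x$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: a polynomial on $\mathrm X^2$.} Let $\mu^2=\int\nu_\theta\,d\theta$ be the ergodic decomposition. By \eqref{tensor} and dominated convergence, $f\otimes\overline f$ has positive $U^k$ seminorm with respect to $\nu_\theta$ for a set of $\theta$ of positive measure. For each such $\theta$, the inductive hypothesis gives a polynomial $Q$ of degree $\leq k-1$ on $(X^2,\nu_\theta)$ with $\int(f\otimes\overline f)e(-Q)\,d\nu_\theta\neq0$.

We choose these polynomials measurably using the Jankov--von Neumann theorem \cite[Theorem 18.1]{kechris}: a Borel subset of a product of two standard Borel spaces has a universally measurable projection, and a universally measurable section over that projection. Enumerate the continuous functions $X^2\to\F_p$ as $\phi_1,\phi_2,\dots$. For $\alpha\in\N^\N$ let $Q_\alpha:=\lim_l\phi_{\alpha_l}$ where the limit exists, and $Q_\alpha:=0$ elsewhere. This is jointly Borel, and every measurable $\F_p$-valued function agrees $\nu_\theta$-almost everywhere with some $Q_\alpha$. The pairs $(\theta,\alpha)$ for which $Q_\alpha$ has the two required properties form a Borel set. Take a section, glue the chosen functions, and use $0$ on the remaining components. We obtain a polynomial $Q$ of degree $\leq k-1$ on $\mathrm X^2$ such that the projection $a$ of $(f\otimes\overline f)e(-Q)$ to the invariant functions is non-zero.

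\emph{Step 2: separating the variables.} Consider the polynomial
$$Q^\square(x,y,x',y'):=Q(x,y)-Q(x,y')-Q(x',y)+Q(x',y')$$
on $\mathrm X^4$. The integral operator $K$ with kernel $ae(Q)$ is non-zero, so
$$\int a(x,y)\overline{a(x,y')}\,\overline{a(x',y)}a(x',y')\,e(Q^\square)\,d\mu^4=\|KK^*\|_{\mathrm{HS}}^2>0.$$
By Lemma \ref{power}, the invariant functions on $\mathrm X^4$ and the derivatives $\Delta_gQ^\square$ are $\B^{\otimes4}$-measurable. So the set $\Omega$ on which both $a(x,y)$ and $\E(e(Q^\square)|\B^{\otimes4})$ are non-zero has positive measure. By Lemma \ref{bias}, $\Omega$ is invariant, and on it $Q^\square$ is a function of $(\pi x,\pi y,\pi x',\pi y')$.

We now make $y'$ a function of $\pi_1x$, and $x'$ a function of $\pi_1y$. Disintegrating $\mu$ over $U_1$ gives a Borel map $\sigma:U_1\times[0,1]\to X$ that pushes the product measure to $\mu$ and obeys $\pi_1\sigma(u,r)=u$ almost everywhere. Put
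$$y':=\sigma(\pi_1x+v,r),\qquad x':=\sigma(\pi_1y+v',r').$$
If $(x,y)$ has law $\mu^2$ and $v,v',r,r'$ are independent and uniform, then $(x,y,x',y')$ has law $\mu^4$. By Fubini's theorem we can fix $v,v',r,r'$ so that the almost sure statements above remain valid, as does the description of $\Omega$ in Lemma \ref{power}, and so that $\Theta:=\{(x,y):(x,y,x',y')\in\Omega\}$ has positive measure. Then $\Theta$ is determined by $\pi_1y-\pi_1x$, so it is invariant. With $F(x):=Q(x,y')$ and $F'(y):=Q(x',y)$, we have
\begin{equation}\label{separated}
Q(x,y)=F(x)+F'(y)+b(\pi x,\pi y)\quad\text{on }\Theta,
\end{equation}
where the measurable function $b$ collects the terms $Q^\square-Q(x',y')$.

\emph{Step 3: properties (a) and (b).} We have
$$\int_\Theta(f\otimes\overline f)e(-Q)\overline a\,d\mu^2=\int_\Theta|a|^2\,d\mu^2>0.$$
Since $1_\Theta\overline a$ is $\B^{\otimes2}$-measurable, \eqref{separated} gives (a). By Lemma \ref{power}, $\Delta_gQ$ is $\B^{\otimes2}$-measurable, and hence so is $\Delta_gF(x)+\Delta_gF'(y)$ on $\Theta$. Therefore
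$$|\E(e(\Delta_gF)|\B)(x)|\cdot|\E(e(\Delta_gF')|\B)(y)|=1\quad\text{on }\Theta.$$
All horizontal and vertical slices of $\Theta$ have the same positive measure, so both factors equal $1$ almost everywhere. This proves (b) for $F$, and also for $F'$.

\emph{Step 4: property (c).} The invariant sets $\Theta_g:=\{(x,y):(x,T_gy)\in\Theta\}$ cover almost all of $X^2$, by ergodicity. By (b) for $F'$, the polynomial $Q(x,T_gy)$ has the form \eqref{separated} on $\Theta_g$, with the same $F,F'$ and a different $b$. Making the $\Theta_g$ disjoint and gluing, we find $b'$ such that
$$Q'(x,y):=F(x)+F'(y)+b'(\pi x,\pi y)$$
is a polynomial of degree $\leq k-1$ on all of $\mathrm X^2$.

Apply Lemma \ref{cube}, sending $N_{k+1}\to\infty$ first. It shows that under $\mu_{k+1}$, the law of $(\x(\omega,0),\x(\omega,1))_{\omega\in\{0,1\}^k}$ is the limit of the laws of $(T_{\omega\cdot h}x,T_{\omega\cdot h}y)_\omega$, where $(x,y)$ has law $\mu^2$ and $h\in H_N^k$. All the marginals here equal $\mu^2$, and $\prod_\omega e((-1)^{|\omega|}Q'(T_{\omega\cdot h}x,T_{\omega\cdot h}y))=1$. Passing to the limit, we get
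\begin{equation}\label{faces}
\sum_{\omega\in\{0,1\}^k}(-1)^{|\omega|}Q'(\x(\omega,0),\x(\omega,1))=0\quad\text{$\mu_{k+1}$-almost surely.}
\end{equation}

Now let $\x$ have law $\mu_{k+3}$, so that $P:=\pi\circ\x$ is Haar distributed by Lemma \ref{equi}. Let $e_0:=0$ and let $e_1,e_2,e_3$ be the standard basis of $\F_p^3$. By \eqref{affine}, the identity \eqref{faces} holds for any two of the four faces $(\x(\omega,e_j))_\omega$. For $j=2,3$, subtract the identities for the pairs $(e_0,e_j)$ and $(e_1,e_j)$. The terms involving $F'$ cancel, leaving
$$\partial\big(F\circ\x|_{\F_p^m\times\{(0,0)\}}\big)=\sum_{\omega\in\{0,1\}^k}(-1)^{|\omega|}\Big(b'\big(P(\omega,e_1),P(\omega,e_j)\big)-b'\big(P(\omega,e_0),P(\omega,e_j)\big)\Big).$$
Call the right-hand side $\kappa_j(P)$, so that $\kappa_2=\kappa_3$ almost everywhere. The function $\kappa_2$ is invariant under the subgroup of $\Poly_{k+3}(Z)$ vanishing on $\{t_{k+3}=0\}$, and $\kappa_3$ is invariant under the subgroup vanishing on $\{t_{k+2}=0\}$. By inspecting monomials, the sum of these two subgroups is the kernel of the restriction map $\Poly_{k+3}(Z)\to\Poly_m(Z)$. So $\kappa_2$ is almost everywhere a function of this restriction, which proves (c).
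\end{proof}

\section{Proof of inverse theorem}\label{inv-sec}

We prove Theorem \ref{inverse} by induction on $k$. The case $k=0$ is the mean ergodic theorem. The case $k=1$ is classical. If $\|f\|_{U^2}>0$, then by \eqref{tensor} the invariant part of $f\otimes\overline f$ is the kernel of a compact self-adjoint operator $K$ that commutes with the action and has $\langle Kf,f\rangle>0$. Diagonalizing the action on the finite-dimensional eigenspaces of $K$, we find an eigenfunction that correlates with $f$. Its $p$-th power is invariant, so it is a multiple of $e(Q)$ with $Q$ of degree $\leq1$.

Now let $2\leq k<p$, and keep the notation of Section \ref{sep-sec}. Suppose that $\|f\|_{U^{k+1}}>0$, and take $F$ and $\kappa$ from Proposition \ref{separate}. We will show that $F$ is $\B_k$-measurable. By (a), this implies that $\E(f|\B_k)\neq0$, as required.

Let $\eps>0$ be small. Write $Z=Y\times W$, where $Y=Y_1\times\dots\times Y_{k-1}$ consists of finitely many of the coordinates and $W$ of the rest. Then $\Poly_m(Z)=\Poly_m(Y)\times\Poly_m(W)$. Take $Y$ so large that $\kappa$ agrees with a function of the first component outside a set of measure less than $\eps$. We claim that
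\begin{equation}\label{claim}
q\mapsto\kappa(q+R)\text{ splits on $\Poly_m(Y)$ for almost every }R\in\Poly_m(Z).
\end{equation}

Let $P\in\Poly_n(Y)$ be given by Lemma \ref{split}. For affine $A:\F_p^m\to\F_p^n$, let $\tilde A(s):=(A(s),s)$; this map is injective. For $\tilde P\in\Poly_{n+m}(Z)$ and $R\in\Poly_m(Z)$, consider the function
$$\Gamma_{\tilde P,R}:A\mapsto\kappa(\tilde P\circ\tilde A+R).$$
By (c) and \eqref{affine}, $\mu_{n+m}$-almost every $\x$ obeys
$$\kappa(\pi\circ\x\circ\tilde A)=\sum_{\omega\in\{0,1\}^m}(-1)^{|\omega|}F\big(\x(A(\omega),\omega)\big)\quad\text{for all }A.$$
By Lemma \ref{equi}, it follows that $\Gamma_{\tilde P,0}$ splits for almost every $\tilde P$. Translate $\tilde P$ by $(y,s)\mapsto R(s)$ and apply Fubini's theorem. We find that almost every $\tilde P$ is \emph{good}, meaning that $\Gamma_{\tilde P,R}$ splits for almost every $R$.

The set of good $\tilde P$ is closed. Indeed, translation on $\Poly_m(Z)$ is continuous in measure, and there are only finitely many $A$. So if $\tilde P_l\to\tilde P$, then $\Gamma_{\tilde P_l,R}=\Gamma_{\tilde P,R}$ for a set of $R$ whose measure tends to $1$. A closed set of full Haar measure is the whole group, so every $\tilde P$ is good. Taking $\tilde P(y,s):=P(y)$, we see that $A\mapsto\kappa(P\circ A+R)$ splits for almost every $R$. Lemma \ref{split} now gives \eqref{claim}.

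For independent Haar random $q\in\Poly_m(Y)$ and $R,R'\in\Poly_m(W)$, we have $\kappa(q+R')=\kappa(q+R)$ with probability greater than $1-2\eps$. The subgroup $\Poly_m(W)$ has positive measure, so we can fix $R$ in it for which both this bound and the splitting in \eqref{claim} hold. By (c) and Lemma \ref{equi}, there are then $\B$-measurable functions $\phi_\omega:X\to\F_p$ such that
$$\sum_{\omega\in\{0,1\}^m}(-1)^{|\omega|}(F-\phi_\omega)(\x(\omega))=0$$
with $\mu_m$-probability at least $1-2\eps$. Apply $e(\cdot)$, integrate, and use Lemma \ref{gvn} with $S=\{0,1\}^m$, $t=0$ and the hyperplanes $\{s_i=1\}$. This gives $\|e(F-\phi_0)\|_{U^m}\geq1-4\eps$, and hence
$$\Big(1-\cos\frac{2\pi}p\Big)\delta_m(F-\phi_0)\leq1-\|e(F-\phi_0)\|_{U^m}^{2^m}\leq2^{m+2}\eps.$$
If $\eps$ is small enough, Lemma \ref{test} gives a polynomial $Q$ of degree $\leq k$ that agrees with $F-\phi_0$ on a set of measure greater than $1/2$. Then $\int e(F-\phi_0-Q)\,d\mu\neq0$. By (b), all derivatives of $F-\phi_0-Q$ are $\B$-measurable. So this function is itself $\B$-measurable, by Lemma \ref{bias} and ergodicity. Thus $F$ is $\B_k$-measurable, and Theorem \ref{inverse} is proved.

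\section{Proof of characteristic factor theorem}\label{main-sec}

We verify Theorem \ref{main} for the factors $\mathrm Z_k$ of Section \ref{poly-sec}. They are ergodic because $\mathrm X$ is, and (i) holds by construction.

We first show that the cocycles can be taken continuous; as in \cite[Lemma 2.1]{btz2}, this comes from the separation of polynomials. Let $\phi:Z_{k-1}\to\F_p$ be a coordinate of $\rho_k(g,\cdot)$, so that $\delta_k(\phi\circ\pi_{k-1})=0$. By Lemma \ref{equi}, this quantity is the Haar measure of $\{q\in\Poly_k(Z_{k-1}):\partial(\phi\circ q)\neq0\}$. It is therefore unchanged when $\phi$ is replaced by a translate $\phi(\cdot+z)$. By Lemma \ref{test}, every translate is a polynomial of degree $\leq k-1$. Now $\phi(\cdot+z)-\phi\to0$ in measure as $z\to0$, so by Lemma \ref{sep} this difference vanishes for $z$ in an open subgroup. Thus $\phi$ agrees almost everywhere with a locally constant function. We use these versions for all coordinates of all the $\rho_k(g,\cdot)$. The cocycles are then continuous, and the cocycle equation holds everywhere.

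For (ii), let $\phi:X\to\R/\Z$ have degree $\leq k<p$, so that $\Delta_g^p\phi=0$. Expanding $(1+\Delta_g)^p\phi=\phi$ gives $(1+\Delta_gr(\Delta_g))\,p\Delta_g\phi=0$ for an integer polynomial $r$. Since $\Delta_g$ is nilpotent on polynomials of degree $\leq k$, we get $p\Delta_g\phi=0$. So $p\phi$ is constant, and $\phi$ is a constant plus a polynomial with values in $\frac1p\Z/\Z\cong\F_p$. Hence the $\R/\Z$-valued polynomials of degree $\leq k$ generate $\B_k$, as does $\pi_k$.

For the remaining claims, normalize so that all $|f_j|\leq1$. Apply Lemma \ref{gvn} with $n=1$ and $S=\{c_0,\dots,c_k\}$ to the functions $T_{c_jg}f_j$ on $\mathrm X$, and to the functions $T_{c_jg}(f_j\otimes\overline{f_j})$ on $\mathrm X^2$. For all $g$, $N$ and $i$ we obtain
$$|\E_{h\in H_N}I(g+h)|\leq\|f_i\|_{U^k,N},\qquad\E_{h\in H_N}|I(g+h)|^2\leq\|f_i\otimes\overline{f_i}\|_{U^k,N}.$$
Taking $c_0=0$ and a supremum over $f_0$ in the first bound gives, for $i\geq1$,
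$$\Big\|\E_{h\in H_N}\prod_{j=1}^kT_{c_j(g+h)}f_j\Big\|_{L^1}\leq\|f_i\|_{U^k,N}.$$
For fixed $N$, inserting an inner average over $H_N$ changes the average of a bounded sequence over $\Phi_n$ by $o(1)$, uniformly over translates of $\Phi_n$. Now let $n\to\infty$ and then $N\to\infty$. Under the respective hypotheses, the right-hand sides tend to zero by Theorem \ref{inverse} and \eqref{tensor}. This proves (iv) and (v). It also proves (iii), since $L^1$ and $L^2$ convergence agree for uniformly bounded functions. The proof of Theorem \ref{main} is complete.

\section{Limit formula and Khintchine recurrence}\label{khin-sec}

We close with the two main applications in \cite{btz2}. The deductions follow that paper, and use a weighting trick of Frantzikinakis \cite{nikos}.

\begin{corollary}[Limit formula]\label{limit}
In the setting of Theorem \ref{main},
$$\lim_{n\to\infty}\E_{g\in\Phi_n}I(g)=\int_{\Poly_1(Z_{k-1})}\prod_{j=0}^k(\pi_{k-1})_*f_j(P(c_j))\,dP.$$
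\end{corollary}

\begin{proof}
By (iv) we may assume that the $f_j$ are $\B_{k-1}$-measurable. Repeat the proof of Lemma \ref{equi} in one variable, with (iv) in place of Lemma \ref{gvn}. It shows that for $x$ with law $\mu$ and $g$ uniform in $\Phi_n$, the law of $t\mapsto\pi_{k-1}(T_{tg}x)$ tends to Haar measure on $\Poly_1(Z_{k-1})$.
\end{proof}

\begin{corollary}[Khintchine recurrence]
Let $c_0,\dots,c_k\in\F_p$ be distinct, where either $k=2$, or $k=3$ and $c_0+c_3=c_1+c_2$. If $\mathrm X$ is ergodic, $E\in\X$ and $\eps>0$, then finitely many translates of the set
$$\{g\in G:\mu(T_{-c_0g}E\cap\dots\cap T_{-c_kg}E)\geq\mu(E)^{k+1}-\eps\}$$
cover $G$.
\end{corollary}

\begin{proof}
For continuous $\eta$ on $U_1$, Corollary \ref{limit} remains true with the weight $\eta(\rho_1(g))$ on the left and $\eta(P_1(1)-P_1(0))$ on the right. Indeed, it suffices to treat a character $\eta=e(\xi)$. This is absorbed by multiplying $f_1$ by $e((c_1-c_0)^{-1}\xi\circ\pi_1)$ and $f_0$ by the conjugate.

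Take all $f_j=1_E$, put $f:=(\pi_{k-1})_*1_E$, and let $\eta\geq0$ have integral $1$ and concentrate at $0$. The right-hand side tends to the average of $\prod_jf(P(c_j))$ over those $P$ with $P_1$ constant. For $k=2$ this is $\int f^3\geq\mu(E)^3$. For $k=3$, the values $z_j:=P_2(c_j)$ are uniform subject to $\sum_j\alpha_jz_j=0$, where $\alpha_j:=\prod_{l\neq j}(c_j-c_l)^{-1}$. The hypothesis gives $\alpha_3=-\alpha_0$ and $\alpha_2=-\alpha_1$, so the constraint reads $\alpha_0z_0+\alpha_1z_1=\alpha_0z_3+\alpha_1z_2$. By the Cauchy--Schwarz and H\"older inequalities, the average is at least $\int_{U_1}(\int_{U_2}f(u,z)\,dz)^4\,du\geq\mu(E)^4$.

So for a suitable $\eta$, the weighted averages of $I(g)$ along any F{\o}lner sequence have a limit greater than $\mu(E)^{k+1}-\eps$, while the averages of the weight tend to $1$. If the conclusion failed, the complement of the set would contain a translate of every $H_N$. These translates form a F{\o}lner sequence, a contradiction.
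\end{proof}

\end{document}
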